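# A short proof of the rigidity of generalized Poincaré–Dulac foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Sánchez and Mozo-Fernández proved that two formally equivalent generalized Poincaré–Dulac foliations with analytically conjugate projective holonomy groups are analytically equivalent. We give a short elementary proof, which does not need the hypothesis on holonomy. We slide the formal equivalence along the leaves until its first component depends on one variable only. Two applications of the implicit function theorem then show that it converges.

## 1. Introduction

### Definitions

A germ of singular holomorphic foliation at $0\in\mathbb C^2$ is given, up to a unit, by a holomorphic vector field with an isolated zero, or by the dual 1-form. A *formal equivalence* from $X_1$ to $X_2$ is an invertible formal map $\Phi$ fixing $0$ such that $\Phi^*X_2=uX_1$ for a formal unit $u$. In other words,

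$$
(X_2f)\circ\Phi=u\,X_1(f\circ\Phi)\qquad\text{for all } f\in\mathbb C[[x,y]]. \tag{1}
$$

It is an *analytic equivalence* if $\Phi$ converges. This is the orbital equivalence studied in [FM].

A *Poincaré–Dulac point* is a singular point analytically equivalent to

$$
N=s\,\partial_s+(mt+s^m)\,\partial_t
$$

for some integer $m\ge2$. Consider a foliation defined by

$$
\omega=d(y^2+x^{2p})+\alpha x^pU(x)\,dy, \tag{2}
$$

where $p\ge2$, $\alpha\in\mathbb C^*$, $U\in\mathbb C\{x\}$ and $U(0)=1$. After $p$ blow-ups, the last exceptional component $D_p$ is $\{x=0\}$ in the chart $y=x^pz$. The foliation is *generalized Poincaré–Dulac* if its transform has a Poincaré–Dulac point on $D_p$ in this chart.

### Known results

The classification of nilpotent singularities by holonomy goes back to Moussu [Mo] and Cerveau–Moussu [CM]. For the family (2), Meziani [Me] treated the cases in which $p$ blow-ups reduce the singularity, and Meziani–Sad [MS] treated the dicritical case. The generalized Poincaré–Dulac case is the main theorem of Fernández-Sánchez and Mozo-Fernández.

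**Theorem A** ([FM, Theorem 1]). *Let $\mathcal F_1,\mathcal F_2$ be formally equivalent generalized Poincaré–Dulac foliations, and let $H_i$ be the holonomy group of $D_p$ for $\mathcal F_i$. If $H_1$ and $H_2$ are analytically conjugate, then $\mathcal F_1$ and $\mathcal F_2$ are analytically equivalent.*

In [FM, §4], a further study of the groups $H_i$ is used to deduce formal-analytic rigidity from Theorem A.

To our knowledge, the proof in [FM] is the only one in the literature. It builds a conjugacy around the whole exceptional divisor, using:

- a fibred version of the Poincaré–Dulac theorem, proved by a fixed point argument in a Banach space;
- the structure of the holonomy group, and extension by lifting paths;
- at the resonant saddle on $D_p$, the Mattei–Moussu boundedness argument [MM], the Martinet–Ramis normal form [MR], and the isotropy group of that normal form;
- an extension across a tangency curve;
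- extensions through the corners and the other $p-1$ components, as in [CM, Me], followed by Hartogs' theorem.

### What is new

We prove the following statement directly.

**Theorem B.** *Let $\mathcal F_1$ be a generalized Poincaré–Dulac foliation. Every germ of holomorphic foliation $\mathcal F_2$ that is formally equivalent to $\mathcal F_1$ is analytically equivalent to $\mathcal F_1$.*

Theorem B has the conclusion of Theorem A under fewer hypotheses. It therefore contains both Theorem A and the rigidity statement of [FM, §4].

The new ingredient is an automatic convergence result. In suitable coordinates, there is a formal equivalence whose first component depends only on $x$ (Proposition 2), and *every* such formal equivalence converges (Proposition 3). No conjugacy has to be extended, and none of the five steps listed above is needed.

We use only three classical tools.

1. Solutions of holomorphic differential equations depend holomorphically on their initial conditions.
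2. The implicit function theorem: if $G(\mathbf x,w)$ is holomorphic and $\partial_wG\neq0$ at a point, then any formal solution $w(\mathbf x)$ of $G=0$ through that point converges.
3. The Poincaré–Dulac theorem [IY, §5]: a holomorphic planar vector field with eigenvalues $\lambda\ne0$ and $m\lambda$, where $m\geq2$ is an integer, is analytically conjugate to $\lambda\big(s\partial_s+(mt+\varepsilon s^m)\partial_t\big)$ with $\varepsilon\in\{0,1\}$.

Several ideas come from earlier work. The fibration $x=\text{const}$ and its tangency curve with the foliation are used in [L, FM]. Formal flows along the leaves are a standard device; see [BCM]. Testing convergence at one point of an exceptional divisor goes back to [MM]. The observation that the Poincaré–Dulac point is the source of rigidity is made in [FM, §4].

## 2. The model

The field $N$ has the multivalued first integral $t/s^m-\log s$.

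**Lemma 1.**

(a) *The only formal invariant curve of $N$ is $\{s=0\}$.*

(b) *If $K\in\mathbb C[[s,t]][1/s]$ and $NK=0$, then $K$ is constant.*

(c) *A holomorphic vector field formally equivalent to $N$ is analytically equivalent to $N$.*

*Proof.* (a) On an invariant branch $(s(\tau),t(\tau))$ with $s(\tau)\not\equiv0$, we would have $d(t/s^m)=ds/s$. The left side has residue $0$, while the right side has residue $\operatorname{ord}_\tau s>0$.

(b) Put $r=t/s^m$, so that $N=s\partial_s+\partial_r$. Then $K=\sum_k K_k(r)s^k$, where the $K_k$ are polynomials satisfying $kK_k+K_k'=0$. Hence $K_k=0$ for $k\ne0$, and $K_0$ is constant.

(c) The eigenvalues have ratio $m$, so the Poincaré–Dulac theorem applies. The case $\varepsilon=0$ has two invariant curves and is excluded by (a). ∎

## 3. Straightening the formal equivalence

Let $\mathcal F_1,\mathcal F_2$ be as in Theorem B. We first choose analytic coordinates and generators such that

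$$
X_i=y\,\partial_x+B_i(x,y)\,\partial_y\qquad(i=1,2). \tag{3}
$$

For $\mathcal F_1$, take $y+\frac\alpha2x^pU(x)$ as the new coordinate $y$ in (2). This gives (3) with

$$
B_1=x^{p-1}b(x)\,y-p\,x^{2p-1},\qquad\text{where } x^{p-1}b(x)=\big(\tfrac\alpha2x^pU\big)'.
$$

In the chart $y=x^pz$ this change is $z\mapsto z+\frac\alpha2U(x)$, so there is still a Poincaré–Dulac point on $\{x=0\}$.

The linear part of $X_1$ is $y\partial_x$. By formal equivalence, a generator $X_2$ of $\mathcal F_2$ also has linear part $y\partial_x$ in suitable linear coordinates. Taking $X_2x$ as the new coordinate $y$ gives (3).

For any formal equivalence $\Phi=(\xi,\eta)$ from $X_1$ to $X_2$, equation (1) with $f=x$ now reads

$$
\eta=u\,X_1\xi. \tag{4}
$$

Give $x$ weight $1$ and $y$ weight $p$. Write $O_k$ for any series whose monomials all have weight at least $k$. The derivation $X_1$ raises weights by at least $p-1\ge1$.

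**Proposition 2.** *There is a formal equivalence from $X_1$ to $X_2$ whose first component depends only on $x$.*

*Proof.* Start with any formal equivalence $\Phi=(\xi,\eta)$ and put $\lambda=\partial_x\xi(0)$. By (4), the linear part of $\eta$ is $u(0)\lambda y$, so $\lambda\neq0$. Since $\xi=\lambda x+O_2$, we have $X_1\xi=\lambda y+O_{p+1}$.

Suppose that $\xi=\phi(x)+yg$ with $g=O_k$; this holds for $k=0$. Put $f=-g/\lambda$ and $Y=fX_1$. The derivation $Y$ raises weights by at least $k+1$. Hence $e^Y=\sum Y^n/n!$ is a well-defined automorphism $h\mapsto h\circ\Theta$ of $\mathbb C[[x,y]]$. From $[Y,hX_1]=(Yh-hX_1f)X_1$ we get

$$
\Theta^*X_1=e^{\operatorname{ad}Y}X_1=(1+O_{k+1})X_1 .
$$

So $\Phi\circ\Theta$ is again a formal equivalence.

We have $Y\xi=-yg+O_{k+p+1}$, and $Y^n\xi=O_{k+p+1}$ for $n\ge2$. The new first component is therefore

$$
\xi\circ\Theta=e^Y\xi=\phi(x)+O_{k+p+1}.
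$$

It has the form assumed above, with $k+1$ in place of $k$.

Now iterate. Step $k$ changes $\Phi$ and $u$ only by terms $O_{k+1}$, so each of their coefficients is eventually constant. The limit is invertible, satisfies (1), and has first component in $\mathbb C[[x]]$. ∎

## 4. Automatic convergence

**Proposition 3.** *Every formal equivalence $\Phi=(\phi(x),\eta(x,y))$ from $X_1$ to $X_2$ converges.*

After blowing up, we obtain two identities for $\Phi$. One comes from the curve $\{y=0\}$, where the leaves are tangent to the lines $x=\text{const}$. The other comes from the Poincaré–Dulac point. Their sum gives an analytic equation for $\phi$.

*Proof.* By (4), $\eta=u\,\phi'(x)\,y$. Rescale the two target coordinates, and multiply $X_2$ by a constant so as to keep the form (3). We may then assume that

$$
\phi=x\,e^{\ell(x)},\qquad \eta=y\,E(x,y),\qquad \ell(0)=0,\quad E(0)=u(0)=1 .
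$$

**Step 1. Blowing up.** By (1), $B_2\circ\Phi=uX_1(yE)=B_1+O_{2p}$. Composition with $\Phi$ does not change the lowest-weight part of a series, so $B_2=B_1+O_{2p}$. In the chart $y=x^pz$ we therefore have $X_i=x^{p-1}Z_i$, where

$$
Z_i=xz\,\partial_x-Q_i(x,z)\,\partial_z,\qquad Q_i=pz^2-x^{1-2p}B_i(x,x^pz).
$$

Both $Q_i$ are holomorphic near the line $D=\{x=0\}$, and they have the same restriction to it:

$$
q(z)=pz^2-b(0)z+p .
$$

The map $\Phi$ lifts to $\Psi=(\phi(x),\zeta(x,z))$, where

$$
\zeta=z\,e^{-p\ell(x)}E(x,x^pz)\ \in\ z+xz\,\mathbb C[z][[x]]. \tag{5}
$$

It satisfies $\Psi^*Z_2=\tilde uZ_1$ with $\tilde u=e^{(1-p)\ell}\,u(x,x^pz)$. By (5), $\Psi$ fixes each point of $D$ and is an invertible formal map there. Also $\Psi(x,0)=(\phi(x),0)$.

Let $(0,a)$ be the Poincaré–Dulac point of $Z_1$, and write $q=p(z-a)(z-a')$. Since $q(0)=p$, we have $a\neq0$. The eigenvalue of $Z_1$ along $D$ is $p(a'-a)$, and the other eigenvalue is $a$. By Lemma 1(a), $D$ corresponds to $\{s=0\}$ in the model. Hence $p(a'-a)=ma$, that is, $a'=(1+m/p)a$. It follows that $q$ has no zero in the disc

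$$
V=\{|z|<|a|\}.
$$

For a disc $\Omega\subset\mathbb C$, let $R_\Omega$ be the ring of formal series $\sum_{k\ge k_0}f_k(z)x^k$, with $k_0\in\mathbb Z$ and all $f_k$ holomorphic on $\Omega$. It is stable under $Z_1$ and $Z_2$. By (5) and Taylor's formula, it is also stable under composition with $\Psi$. Expansion at a point $(0,c)$, $c\in\Omega$, commutes with these operations, and it is injective by the identity theorem. So *an identity in $R_\Omega$ can be checked at one point of $\Omega$ and then used at any other.*

**Step 2. The identity on $V$.** The leaves of $Z_i$ satisfy $dx/dz=-xz/Q_i$. This equation is regular along its solution $x\equiv0$, $z\in V$. The solution with value $x_0$ at $z=0$ is therefore holomorphic in $(x_0,z)$ near $\{0\}\times V$, and it has the form

$$
x=x_0\exp\Big(-\int_0^z\frac{w\,dw}{q(w)}\Big)+O(x_0^2).
$$

Solving for $x_0$ gives a first integral $I_i=x\,e^{L_i(x,z)}$ of $Z_i$. Here $L_i$ is holomorphic near $\{0\}\times V$, and

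$$
L_i(x,0)=0,\qquad L_i(0,z)=\int_0^z\frac{w\,dw}{q(w)},\qquad Z_iL_i=-z. \tag{6}
$$

At each point of $\{0\}\times V$, the pair $(I_i,z)$ is a coordinate system in which $Z_i$ is a unit times $\partial_z$. Consequently:

> $(*)$ At such a point, a series killed by $Z_i$ is a Laurent series in $I_i$ alone. This holds for formal series and for convergent series, with a pole along $D$ allowed.

The element $I_2\circ\Psi\in R_V$ is killed by $Z_1$. On $\{z=0\}$ it equals $\phi(x)$, while $I_1$ equals $x$. By $(*)$ at the origin,

$$
I_2\circ\Psi=\phi\circ I_1\qquad\text{in }R_V. \tag{7}
$$

Dividing by $x$ and taking logarithms gives

$$
L_2\circ\Psi+\ell(x)=L_1+\ell\circ I_1\qquad\text{in }R_V. \tag{8}
$$

There is no additive constant, since both sides agree on $x=0$.

**Step 3. The identity near $a$.** At $(0,a)$, the map $\Psi$ is a formal equivalence from $Z_1$ to $Z_2$. By Lemma 1(c), each $Z_i$ is a unit times $N$ in some holomorphic coordinates $(s_i,t_i)$ centred at $(0,a)$. By Lemma 1(a), $s_i/x$ is a unit. Choose a branch of its logarithm and put

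$$
M_i=\frac{t_i}{s_i^m}-\log\frac{s_i}{x}.
$$

For a small disc $W$ centred at $a$, with $0\notin W$, the function $M_i$ is meromorphic near $\{0\}\times W$. Its only pole is along $D$ and has order exactly $m$. Since $t_i/s_i^m-\log s_i$ is a first integral of $Z_i$ and $Z_ix=xz$, we have

$$
Z_iM_i=z. \tag{9}
$$

Apply the relation $\Psi^*Z_2=\tilde uZ_1$ to the functions $M_2$ and $x$. This gives $\tilde uZ_1(M_2\circ\Psi)=\zeta$ and $\tilde uZ_1\phi=\phi\zeta$. Hence

$$
Z_1(M_2\circ\Psi)=\frac{Z_1\phi}{\phi}=z+Z_1\ell=Z_1(M_1+\ell).
$$

By Lemma 1(b), applied at $(0,a)$, there is a constant $\kappa$ such that

$$
M_2\circ\Psi-\ell(x)=M_1+\kappa\qquad\text{in }R_W. \tag{10}
$$

**Step 4. The series $\phi$ converges.** Since $a\in\partial V$, we can fix a point $c\in V\cap W$. We work at $(0,c)$, where (7), (8) and (10) all hold.

By (6) and (9), $Z_i(L_i+M_i)=0$. By $(*)$,

$$
L_i+M_i=g_i\circ I_i,
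$$

where $g_i(x)=\gamma_ix^{-m}+\cdots$ is a *convergent* Laurent series with $\gamma_i\neq0$. Adding (8) and (10), and using (7), we obtain

$$
g_2\circ\phi\circ I_1=(g_1+\ell+\kappa)\circ I_1 .
$$

Since $I_1$ is a coordinate, $g_2(xe^{\ell(x)})=g_1(x)+\ell(x)+\kappa$. Thus $w=\ell(x)$ is a formal solution of

$$
G(x,w):=x^m\big(g_2(xe^w)-g_1(x)-w-\kappa\big)=0 .
$$

The function $G$ is holomorphic near $(0,0)$, and $G(0,w)=\gamma_2e^{-mw}-\gamma_1$. So $\partial_wG(0,0)=-m\gamma_2\ne0$. By the implicit function theorem, $\ell$ converges, and so does $\phi$.

**Step 5. The series $\eta$ converges.** By (8), $w=\zeta(x,z)$ is a formal solution of

$$
L_2(\phi(x),w)=L_1(x,z)+\ell(I_1(x,z))-\ell(x).
$$

By Step 4, this equation is holomorphic near $(x,z,w)=(0,c,c)$. By (6), its $w$-derivative there is $c/q(c)\ne0$. So the expansion of $\zeta$ at $(0,c)$ converges. The same then holds for $\phi^p\zeta=\eta(x,x^pz)$.

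Write $\eta(x,y+cx^p)=\sum\eta_{jk}x^jy^k$. Then

$$
\eta(x,x^pz)=\sum_{j,k}\eta_{jk}\,x^{j+pk}(z-c)^k ,
$$

and distinct pairs $(j,k)$ give distinct monomials. Hence $\sum|\eta_{jk}|\rho^{\,j+(p+1)k}<\infty$ for some $\rho>0$. This says that $\eta(x,y+cx^p)$ converges for $|x|\le\rho$ and $|y|\le\rho^{p+1}$. Therefore $\eta$ converges. ∎

**Proof of Theorems B and A.** Proposition 2 gives a formal equivalence from $X_1$ to $X_2$ whose first component depends only on $x$. By Proposition 3 it is an analytic equivalence. This proves Theorem B, and Theorem A is a special case. ∎

**Remark.** The proof also produces the holonomy conjugacy that Theorem A assumes. Once $\Phi$ converges, $\Psi$ is a biholomorphism near $D$ that is the identity on $D$ and acts on the transversal $\{z=0\}$ by $\phi$. So $\phi$ conjugates $H_1$ to $H_2$, loop by loop.
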